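\documentclass[reqno]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathbf E}
\newcommand{\Ec}{\mathbf E_\chi}
\newcommand{\PP}{\mathbf P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\LL}{\mathcal L}
\newcommand{\GG}{\mathcal G}
\newcommand{\one}{\mathbf 1}
\newcommand{\dif}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\step}[2]{\medskip\noindent{\sc Step} #1 (#2).}
\allowdisplaybreaks

\begin{document}

\title[Phase ordering in the $O(N)$ model]{Dynamic Scaling and the Autocorrelation Exponent for Phase Ordering in the $O(N)$ Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

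\begin{abstract}
We study the gradient flow of the $O(N)$ ferromagnet on $\Z^d$, $d\ge1$, started from independent uniform spins. For all times $t\le e^{cN}$ we prove the equal-time predictions of the large $N$ theory of phase ordering, with errors bounded by a negative power of $N$. In particular, at large times the correlations have the scaling form $\exp(-|x|^2/8t)$ and the energy density is $d/4t$. In the same range, the mean square distance from the solution to the normalized heat flow is of exact order $N^{-1}\log t$. It follows that the effective decay exponent of the autocorrelation exceeds the Fisher--Huse bound $d/2$ by an amount of exact order $1/N$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We consider unit spins $S(t,x)\in\mathbb S^{N-1}$ at the sites of $\Z^d$, $d\ge1$, which evolve by
\begin{equation}\label{eq:flow}
\partial_tS=\Delta S+VS,\qquad V(t,x)=\frac12\sum_{y\sim x}|S(t,x)-S(t,y)|^2,\qquad S(0,x)=\xi_x .
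\end{equation}
Here $\Delta\phi(x)=\sum_{y\sim x}(\phi(y)-\phi(x))$, and the $\xi_x$ are independent and uniform on the sphere. The term $VS$ keeps the spins on the sphere, and we call $V$ the energy density. The equation is an ordinary differential equation in $\ell^\infty$ and has a unique global solution.

This system is the gradient flow of the nearest-neighbour $O(N)$ ferromagnet, or equivalently a lattice harmonic map heat flow. With the above data it describes a quench from infinite temperature to zero temperature. According to the \emph{dynamic scaling hypothesis}, such a system orders through statistically self-similar patterns of size $t^{1/2}$. The memory of the initial state is expected to decay as
\[
A(t):=\E[S(t,0)\cdot\xi_0]\approx t^{-\lambda/2},
\]
with an exponent $\lambda$ that cannot be found by dimensional analysis.

The standard formal solution takes $N\to\infty$ first and replaces $V$ by its mean. Let $p_t$ be the kernel of $P_t=e^{t\Delta}$. The equation then becomes linear, and the constraint $\E|S|^2=1$ selects the solution
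\begin{equation}\label{eq:U}
U(t)=a(t)P_t\xi,\qquad a(t)=p_{2t}(0)^{-1/2},\qquad \rho(t)=a'(t)/a(t),
\end{equation}
with mean energy density $\rho(t)\sim d/4t$. Gronwall's inequality justifies this for times of order $\log N$. Scaling, however, is a statement about long times, and over such times the multiplier $V$ amplifies perturbations by the unbounded factor $a(t)\asymp t^{d/4}$. Our first result shows that the equal-time predictions nevertheless hold up to times exponential in $N$. In the three theorems below, $c,C,t_0,N_0$ are positive constants depending only on $d$, and $N\ge N_0$.

\begin{theorem}[Dynamic scaling]\label{th:1}
Let $\alpha=1/(2d+2)$. For all $0\le t\le e^{cN}$ and $x\in\Z^d$,
\[
\Big\|S(t,0)\cdot S(t,x)-\frac{p_{2t}(x)}{p_{2t}(0)}\Big\|_{L^2(\PP)}+(1+t)\,\|V(t,0)-\rho(t)\|_{L^2(\PP)}\le CN^{-\alpha}.
\]
In particular, if $t,N\to\infty$ in any way with $t\le e^{cN}$, then for every $x\in\R^d$
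\[
S(t,0)\cdot S(t,\lfloor\sqrt t\,x\rfloor)\to e^{-|x|^2/8},\qquad tV(t,0)\to d/4\qquad\text{in }L^2(\PP).
\]
\end{theorem}

The error here does not grow with time. The situation is different when $S$ and $U$ are compared for the same initial data.

\begin{theorem}[Distance to the linear flow]\label{th:2}
For $0\le t\le e^{cN}$,
\[
\E|S(t,0)-U(t,0)|^2\le C\,\frac{\log(2+t)}N .
\]
For $t_0\le t\le e^{cN}$ one also has $\E|S(t,0)-U(t,0)|^2\ge cN^{-1}\log t$.
\end{theorem}

Within this range, therefore, the large $N$ solution approximates the trajectory if and only if $\log t=o(N)$. When $\log t$ is of order $N$, the two fields have asymptotically the same equal-time correlation function but stay a positive distance apart. This loss of memory changes the decay of the autocorrelation. The linear flow gives $A_\infty(t)=a(t)p_t(0)\sim(2\pi t)^{-d/4}$, that is, $\lambda=d/2$.

\begin{theorem}[Autocorrelation exponent]\label{th:3}
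For $t_0\le t\le e^{cN}$,
\[
t^{-C/N}\le \frac{A(t)}{A_\infty(t)}\le t^{-c/N}.
\]
\end{theorem}

Thus the effective exponent lies between $d/2+2c/N$ and $d/2+2C/N$. The range of times is long enough for this correction to change $A(t)$ by a factor that does not tend to one. We do not treat the limit $t\to\infty$ at fixed $N$, and we do not identify the coefficient of $1/N$. Our argument excludes atypical regions by a union bound, and this is no longer possible when the region of dependence has more than $e^{cN}$ sites.

We now describe the proof. The derivative of the flow with respect to its data is dominated by the positive propagator $K$ of $\partial_t-\Delta-V$. If $K$ is not much larger than the propagator of the linear flow, then inner products of spins, and $(1+t)V$, are Lipschitz functions of $\xi$ with constants independent of $t$. They therefore concentrate. The fluctuations of $V$ at different time scales are almost orthogonal, so their integral along a path has variance $O(N^{-1}\log t)$. This brings $K$ close to a deterministic multiple $b(t)P_t$ of the heat semigroup.

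It remains to identify $b$, and we do this without any stability analysis of the limiting equation. The Poincar\'e inequality gives $b\ge(1-o(1))a$. An integration by parts gives the reverse inequality, because the derivative of the flow differs from $K$ times the identity by a matrix with small normalized trace. A continuity argument in time then closes the estimates.

For the lower bound in Theorem \ref{th:2} we test $S$ against an explicit cubic polynomial of the data. The result is expressed through a Volterra equation, obtained by linearizing the constraint $|S|=1$. Its kernel turns out to be monotone in Fourier space, and as a result every dyadic time scale contributes with the same sign.

\subsection{Phase ordering and the large $N$ solution}

We refer to Bray's review \cite{Bray} for the physical theory. The large $N$ solution goes back to Mazenko and Zannetti \cite{MZ} and Coniglio and Zannetti \cite{CZ}; see \cite{BRC} for spins of fixed length. The growth law $t^{1/2}$ was derived from the scaling hypothesis in \cite{BR}. The bound $\lambda\ge d/2$ is due to Fisher and Huse \cite{FH}; see also \cite{YRD}. A formal calculation by Newman and Bray \cite{NB}, corrected by Kissner and Bray \cite{KB}, predicts that $\lambda-d/2$ is positive and of order $1/N$. The bubble kernel of Section \ref{sec:bubble} is the lattice form of the one in their expansion. Uniformity in time cannot be taken for granted in this subject: for conserved dynamics, the limits $N\to\infty$ and $t\to\infty$ are predicted not to commute even for equal-time correlations \cite{BH}. To our knowledge, Theorems \ref{th:1}--\ref{th:3} give the first proof of the scaling form, and of a correction to $\lambda=d/2$, for this model at finite $N$.

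\subsection{Evolution equations with random data}

On a finite connected graph and for $N\ge3$, almost every solution of \eqref{eq:flow} converges to a constant \cite{MTG}. That result gives no rate. For the scalar Allen--Cahn equation, \cite{HLR} describes the formation of fronts from random data. For a cubic absorption term, Gaussian limits were obtained in \cite{GRZ,CD} at weak coupling in $d=2$, and in \cite{PY} for $d\ge3$.

Methodologically, the last two papers are the closest to ours. Castillo and Dunlap \cite{CD} combine a maximum principle for the derivative of the solution with Poincar\'e inequalities. Piernot and Ying \cite{PY} also use a Feynman--Kac formula and a covariance inequality, and detect the creation of new noise through the third Wiener chaos. We use all of these devices. In their equations the nonlinearity is dissipative, so the heat kernel dominates the derivative from the outset. Here the potential has the opposite sign and is critical at every scale, and the bound on the derivative is the main thing to be proved.

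We also use two techniques from the work of Shen, Smith, Zhu and Zhu \cite{SSZZ} on the $O(N)$ linear sigma model. One is the comparison with a linear field built from the same randomness. The other is the use of integration by parts to close an equation of bubble type for $O(N)$ invariant observables.

\subsection{Structure of the paper}
Section \ref{sec:path} contains deterministic bounds on the linearized flow. In Section \ref{sec:unif} we close the continuity argument and obtain the upper bound of Theorem \ref{th:2}. Section \ref{sec:corr} treats the correlation functions, and Section \ref{sec:non} proves the lower bound. All of this is done on a large torus, and Section \ref{sec:inf} passes to $\Z^d$. Heat kernel bounds are collected in Appendix \ref{app:heat}, and inequalities on products of spheres in Appendix \ref{app:sph}.

\section{Pathwise bounds on the linearized flow}\label{sec:path}

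Until Section \ref{sec:inf} we replace $\Z^d$ by the torus $\T=(\Z/L\Z)^d$, both in \eqref{eq:flow} and in \eqref{eq:U}. We set
\[
L=\lceil e^{c_0N}\rceil,\qquad T=L^2,\qquad \bar t=1+t,\qquad \theta_t=N^{-1}\log(2+t),\qquad f_t=a(t)p_t .
\]
The small constant $c_0=c_0(d)$ is chosen last, and $N$ is then taken large. Note that $\theta_T\le3c_0$ and $\|f_t\|_{\ell^2}=1$. The constants $c,C$ depend only on $d$ and on the exponents of the finitely many $L^p$ norms that we use. They do not depend on $c_0$. We use the weighted norm
\[
\|\phi\|_{(t)}=\sum_x\big(1+|x|\,\bar t^{\,-1/2}\big)|\phi(x)|,
\]
which is submultiplicative under convolution.

\subsection{Domination by a scalar propagator}

Write $D_yF\in\xi_y^\perp\subset\R^N$ for the gradient of $F$ in the variable $\xi_y$, and $|DF|^2=\sum_y|D_yF|^2$. Let $J(t;x,y)$ be the $N\times N$ matrix with rows $D_yS^i(t,x)$. Let $K(t,s)$, with nonnegative entries $K(t,s;x,y)$, be the propagator of $\LL=\partial_t-\Delta-V$.

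For $h:\T\to\R^N$, the variations of $S$ and $V$ in the direction $h$ are
\[
w(t,x)=\sum_yJ(t;x,y)h(y),\qquad v(t,x)=\sum_yD_yV(t,x)\cdot h(y).
\]
The initial value $w(0,y)$ is the projection of $h(y)$ on $\xi_y^\perp$, and
\begin{equation}\label{eq:lin}
\LL w=vS,\qquad w\cdot S=0,\qquad v(x)=\sum_{y\sim x}(S(x)-S(y))\cdot(w(x)-w(y)).
\end{equation}

\begin{lemma}\label{lem:dom}
For $s\le t$ we have $|w(t)|\le K(t,s)|w(s)|$. In particular $\|J(t;x,y)\|_{\rm op}\le K(t,0;x,y)$.
\end{lemma}
\begin{proof}
Since $w\cdot S=0$, we have $\frac12\partial_t|w|^2=w\cdot\Delta w+V|w|^2\le|w|(\Delta|w|+V|w|)$. Hence $\LL|w|\le0$ for almost every time, and the comparison principle applies.
\end{proof}

\subsection{Bounds on the good set}

Put $\Gamma(s)=K(s,0)K(s,0)^{\sf T}$ and
\begin{equation}\label{eq:G}
G(t)=\max_{s\le t,\ x\in\T}\max\Big\{16\,\bar s\,\big(V(s,x)-\rho(s)\big),\ \frac{(\Gamma(s)\one)(x)}{a(s)^2}-1\Big\}.
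\end{equation}
This function is nonnegative, jointly continuous in $(t,\xi)$, and Lipschitz in $\xi$. On the set $\{G(t)\le1\}$ we have, for $r\le s\le t\le T$ and $1\le q\le\infty$,
\begin{equation}\label{eq:crude}
V(s)\le\frac C{\bar s},\qquad K(s,r)\le\frac{a(s)}{a(r)}\Big(\frac{\bar s}{\bar r}\Big)^{1/16}P_{s-r},\qquad\|\Gamma(s)\|_{\ell^q\to\ell^q}\le2a(s)^2 .
\end{equation}
The second bound is entrywise. The third is Schur's test for the symmetric matrix $\Gamma(s)$.

\begin{lemma}\label{lem:good}
There are deterministic kernels $\GG_s\ge0$ with $\|\GG_s\|_{(s)}\le C$ such that the following hold on $\{G(t)\le1\}$, for $r\le s\le t\le T$.
\begin{enumerate}
\item[(i)] $|v(s)|\le\bar s^{-1}\GG_s*|w(s/2)|$. In particular,
\begin{equation}\label{eq:DV}
|D_yV(s,x)|\le\bar s^{-1}\sum_z\GG_s(x-z)K(s/2,0;z,y).
\end{equation}
\item[(ii)] If $\|h\|_{\ell^2}\le1$, then $\|w(s)\|_{\ell^\infty}\le C$, $\|v(s)\|_{\ell^\infty}\le C/\bar s$ and $\|v(s)\|_{\ell^2}\le Ca(s)/\bar s$.
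\item[(iii)] $|DV(s,x)\cdot DV(r,z)|\le C(\bar s\bar r)^{-1}(\bar r/\bar s)^{1/8}$ for all $x,z$.
\item[(iv)] $|D(\Gamma(s)\one)(x)|\le Ca(s)^2$ for all $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
\step{1}{Smoothing over one scale}
For $s\le1$, (i) follows directly from \eqref{eq:lin} and Lemma \ref{lem:dom}. Let $s\ge1$. Write $\phi=|w(s/2)|$ and $|\nabla w|(x)=\sum_{y\sim x}|w(y)-w(x)|$. For $r\in[s/2,s]$ we have $V\le C/s$, hence $|w(r)|\le CP_{r-s/2}\phi$ and $|v|\le Cs^{-1/2}|\nabla w|$. Duhamel's formula gives
\[
|\nabla w(r)|\le|\nabla p_{r-s/2}|*\phi+C\int_{s/2}^r|\nabla p_{r-u}|*\big(s^{-1}P_{u-s/2}\phi+s^{-1/2}|\nabla w(u)|\big)\dif u .
\]
Iterating, we get $|\nabla w(r)|\le\mathcal N_r*\phi$, where $\mathcal N_r$ is the deterministic kernel that solves the corresponding equality. By \eqref{eq:heat2},
\[
\|\mathcal N_r\|_{(s)}\le C(r-s/2)^{-1/2}+Cs^{-1/2}\int_{s/2}^r(r-u)^{-1/2}\|\mathcal N_u\|_{(s)}\dif u .
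\]
After rescaling time by $s$, the singular Gronwall inequality gives $\|\mathcal N_s\|_{(s)}\le Cs^{-1/2}$. This proves (i) with $\GG_s=Cs^{1/2}\mathcal N_s$.

By \eqref{eq:crude} we have $\|K(s,0)\|_{\ell^2\to\ell^2}\le\sqrt2\,a(s)$ and $\|K(s,s/2)\|_{\ell^2\to\ell^\infty}\le C/a(s)$. Hence $\|K(s,0)\|_{\ell^2\to\ell^\infty}\le C$, and (ii) follows from (i) and Lemma \ref{lem:dom}.

\step{2}{Almost orthogonality}
For $r\ge s/2$, (iii) follows from (ii). For $r\le s/2$ we use \eqref{eq:DV}. It bounds the left side of (iii) by $C(\bar s\bar r)^{-1}$ times the largest entry of
\[
K(s/2,0)K(r/2,0)^{\sf T}=K(s/2,r/2)\Gamma(r/2).
\]
By \eqref{eq:crude} this entry is at most $Ca(s)a(r)(\bar s/\bar r)^{1/16}\bar s^{-d/2}\le C(\bar r/\bar s)^{d/4-1/16}$.

\step{3}{The variation of $\Gamma$}
Let $\|h\|_{\ell^2}\le1$, and regard $v(r)$ as a multiplication operator. The variation of $\Gamma(s)$ in the direction $h$ is
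\[
\int_0^sK(s,r)\big(v(r)\Gamma(r)+\Gamma(r)v(r)\big)K(s,r)^{\sf T}\dif r .
\]
Apply the integrand to $\one$. For $r\ge s/2$ the result is at most $Ca(s)^2/\bar s$ in $\ell^\infty$. For $r\le s/2$ it is at most
\[
4a(r)^2\,\|K(s,r)\|_{\ell^2\to\ell^\infty}\|v(r)\|_{\ell^2}\|K(s,r)^{\sf T}\one\|_{\ell^\infty}
\le\frac{Ca(s)a(r)}{\bar r}\Big(\frac{\bar s}{\bar r}\Big)^{1/8}\le\frac{Ca(s)^2}{\bar r}\Big(\frac{\bar r}{\bar s}\Big)^{1/8}.
\]
Integration in $r$ proves (iv).
\end{proof}

\section{Uniform bounds up to exponential times}\label{sec:unif}

We run a continuity argument on $m(t)=\E\min(G(t),1)$. In this section we fix $t_*\le T$ with $m(t_*)\le1/4$, and all times lie in $[0,t_*]$. Our goal is to show that in fact $m(t_*)\le1/8$.

\subsection{The cutoff}

By Lemma \ref{lem:good}(ii) and (iv), the function $\min(G(t_*),1)$ is $C$-Lipschitz. By \eqref{eq:conc} there is therefore $c_1=c_1(d)>0$ such that
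\begin{equation}\label{eq:bad}
\PP(G(t_*)>1/2)\le e^{-c_1N}.
\end{equation}
Define
\[
\chi=\min\{1,(2-2G(t_*))_+\},\qquad \Ec F=\frac{\E[\chi F]}{\E\chi},\qquad\|F\|_p=(\Ec|F|^p)^{1/p}.
\]
The function $\chi$ is invariant under $O(N)$ and under the symmetries of $\T$, and it vanishes outside the good set. Both $1-\chi$ and $|D\chi|$ are bounded by $C$ times the indicator of the event in \eqref{eq:bad}.

Call a quantity \emph{negligible} if it is at most $CL^Ce^{-c_1N/C}$. Suppose that $|F|+|DF|\le L^C$ on the good set. Applying \eqref{eq:ibp}, \eqref{eq:poin} and \eqref{eq:cov} to $\chi F$ shows that these formulas hold for $\Ec$ up to negligible errors. Such errors occur at finitely many places, and taking $c_0$ small makes each of them less than any prescribed power of $1/L$. They are absorbed by our other error terms, even after summation over space and integration over time, so we do not display them.

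Set
\[
\eta(s)=\Ec V(s,0),\qquad b(s)=\exp\int_0^s\eta(r)\dif r,\qquad\bar K(s,r)=\frac{b(s)}{b(r)}P_{s-r}.
\]
Lemma \ref{lem:good}(ii) and \eqref{eq:poin} give
\begin{equation}\label{eq:fluct}
\bar s\,\|V(s,x)-\eta(s)\|_p+\|X\cdot X'-\Ec[X\cdot X']\|_p\le CN^{-1/2}
\end{equation}
whenever each of $X,X'$ is the value of $S$ or $U$ at some space-time point. Here we used $\|U(s,x)\|_p\le C$, which holds because $U(s,x)$ is a sum of independent centered unit vectors with square-summable weights of norm one.

\subsection{The propagator and the response}

For a piecewise constant path $\gamma:[r,s]\to\T$, let
\[
\Phi_\gamma=\int_r^s\big(V(u,\gamma_u)-\eta(u)\big)\dif u .
\]
Let $\mathbb E$ denote the average over the random walk with generator $\Delta$, conditioned on $\gamma_r=y$ and $\gamma_s=x$. The Feynman--Kac formula reads $K(s,r;x,y)=\bar K(s,r;x,y)\,\mathbb Ee^{\Phi_\gamma}$.

\begin{lemma}\label{lem:K}
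For each fixed $p\ge2$ and every path, $\|\Phi_\gamma\|_p\le C\sqrt{\theta_s}$ and $\Ec e^{\pm p\Phi_\gamma}\le1+C\theta_s$. Consequently the entries of $K=K(s,r)$ satisfy
\begin{equation}\label{eq:K}
\|K\|_p\le(1+C\theta_s)\bar K,\qquad\|K-\bar K\|_p\le C\sqrt{\theta_s}\,\bar K,\qquad\|K-\bar K(1+\mathbb E\Phi_\gamma)\|_2\le C\theta_s\bar K .
\end{equation}
\end{lemma}
\begin{proof}
Translation invariance gives $\Ec\Phi_\gamma=0$. On the good set we have $|\Phi_\gamma|\le C\log\bar s$, and Lemma \ref{lem:good}(iii) gives $|D\Phi_\gamma|^2\le C\log\bar s$. The moment bound is then \eqref{eq:poin}.

Next apply \eqref{eq:BG} to the centered function $F=\pm p\chi\Phi_\gamma$. Outside the event in \eqref{eq:bad} we have $|DF|^2\le C\log\bar s$, and on that event $|DF|\le C\log L$. Since $\log L\le 2c_0N$, this gives
\[
\E e^F\le e^{C\theta_s}+L^Ce^{-c_1N}.
\]
The difference between $\E e^F$ and $\Ec e^{\pm p\Phi_\gamma}$ is negligible. Finally, \eqref{eq:K} follows from Minkowski's and H\"older's inequalities, using $|e^\Phi-1|\le|\Phi|e^{|\Phi|}$ and $|e^\Phi-1-\Phi|\le\Phi^2e^{|\Phi|}$.
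\end{proof}

Define the normalized trace of the derivative and the response function by
\[
j(s;x,y)=\frac{\tr J(s;x,y)}{N-1},\qquad R(s,x)=\Ec[S(s,x)\cdot\xi_0].
\]
By \eqref{eq:ibp}, $R(s,x)=\Ec\, j(s;x,0)$.

\begin{lemma}\label{lem:trace}
There are deterministic kernels $q_s\ge0$ with $\|q_s\|_{(s)}\le C$ and $\|q_s\|_{\ell^\infty}\le C\bar s^{-d/2}$ such that
\begin{equation}\label{eq:trace}
\|j(s;x,y)-K(s,0;x,y)\|_2\le C\theta_sb(s)q_s(x-y),\qquad|R(s)-b(s)p_s|\le C\theta_sb(s)(p_s+q_s).
\end{equation}
\end{lemma}
\begin{proof}
Taking the trace in \eqref{eq:lin}, and using $j(0;x,y)=\delta_{xy}$, we find
\[
j(s;x,y)-K(s,0;x,y)=\frac1{N-1}\int_0^s\sum_zK(s,r;x,z)\,S(r,z)\cdot D_yV(r,z)\dif r .
\]
By \eqref{eq:DV}, \eqref{eq:K} and H\"older's inequality, the norm of the right side is at most
\[
\frac{Cb(s)}N\int_0^s(p_{s-r/2}*\GG_r)(x-y)\frac{\dif r}{\bar r}.
\]
We define $q_s$ as this integral divided by $\log(2+s)$. The second bound in \eqref{eq:trace} follows from the first one and the last estimate in \eqref{eq:K}.
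\end{proof}

\begin{proposition}\label{prop:ab}
Let $\beta=\log(b/a)$. Then
\begin{equation}\label{eq:ab}
|\beta(s)|\le C\theta_s,\qquad\Ec|S(s,0)-U(s,0)|^2\le C\theta_s .
\end{equation}
Moreover, $\mathcal C(s,x):=\Ec[S(s,0)\cdot S(s,x)]$ satisfies $|\mathcal C(s,x)|\le(1+C\theta_s)b(s)^2p_{2s}(x)$.
\end{proposition}
\begin{proof}
We have $\Ec S=0$ by symmetry. The matrix $J(s;x,y)$ has rank at most $N-1$, so Lemma \ref{lem:dom} bounds the square of its Hilbert--Schmidt norm by $(N-1)K(s,0;x,y)^2$. Apply \eqref{eq:cov} to each component and sum by Cauchy--Schwarz. This gives
\[
|\mathcal C(s,x)|\le\sum_y\|K(s,0;0,y)\|_2\|K(s,0;x,y)\|_2\le(1+C\theta_s)b(s)^2p_{2s}(x).
\]
Since $\mathcal C(s,0)=1$, it follows that $b\ge(1-C\theta_s)a$.

On the other hand, \eqref{eq:trace} and $\|f_s\|_{\ell^\infty}\le C/a(s)$ give
\[
\Ec[S(s,0)\cdot U(s,0)]=\sum_yf_s(y)R(s,y)=\frac{b(s)}{a(s)}\big(1+O(\theta_s)\big).
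\]
The left side equals $1-\frac12\Ec|S-U|^2$, so it is at most one. Both estimates in \eqref{eq:ab} follow.
\end{proof}

Combining \eqref{eq:ab} and \eqref{eq:fluct}, we obtain
\begin{equation}\label{eq:gram}
\|X\cdot X'-a(s)a(r)p_{s+r}(x-z)\|_2\le C\sqrt{\theta_{s\vee r}}
\end{equation}
for $X\in\{S(s,x),U(s,x)\}$ and $X'\in\{S(r,z),U(r,z)\}$.

\subsection{Closing the argument}

Bounds on $b$ can be differentiated because the energy is monotone.

\begin{lemma}\label{lem:diff}
Let $1/N\le\eps\le1/2$. If $|\beta(s')-\beta(s)|\le C\eps^2$ for all $s'\in[0,s]$ with $s-s'\le\bar s/2$, then $\eta(s)\le\rho(s)+C\eps/\bar s$. If $s+\bar s/2\le t_*$ and the same bound holds for all $s'\in[s,s+\bar s/2]$, then $\eta(s)\ge\rho(s)-C\eps/\bar s$.
\end{lemma}
\begin{proof}
The total energy $\sum_xV(s,x)$ is nonincreasing along the flow. By translation invariance, so is $\eta$. Put $\delta=\eps\bar s$. If $s\ge\delta$, then by \eqref{eq:heat1}
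\[
\delta\eta(s)\le\int_{s-\delta}^s\eta\le\int_{s-\delta}^s\rho+C\eps^2\le\delta\rho(s)+C\eps^2 .
\]
If $s<\delta$, then $s<1$ and $\eta(s)\le\eta(0)=2d=\rho(0)\le\rho(s)+C\eps$. For the lower bound, integrate over $[s,s+\delta]$.
\end{proof}

\begin{proposition}\label{prop:close}
If $c_0$ is small and $N$ is large, then $m(T)\le1/4$.
\end{proposition}
\begin{proof}
At time zero, $G(0)=16\max_x(V(0,x)-2d)_+$. Each $V(0,x)$ is $C$-Lipschitz with mean $2d$, so \eqref{eq:conc} gives $m(0)\le C\sqrt{c_0}\le1/8$. Since $m$ is continuous, it suffices to prove that $m(t_*)\le1/4$ implies $m(t_*)\le1/8$.

Let $F$ be either of the two functions in braces in \eqref{eq:G}, at a given point $(s,x)$. For the first, Lemma \ref{lem:diff} and \eqref{eq:ab} give $\Ec F\le C\sqrt{\theta_s}$. For the second, \eqref{eq:K} and \eqref{eq:ab} give $\Ec(\Gamma(s)\one)(x)\le(1+C\theta_s)a(s)^2$, so $\Ec F\le C\theta_s$. Thus $\E[\chi F]\le C\sqrt{c_0}$ in both cases.

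On the good set we have $|F|+|DF|\le C$ and $|\partial_sF|\le CL^2$. In particular $\chi F$ is $C$-Lipschitz. Apply \eqref{eq:conc} at every site and at every point of a time grid of mesh $L^{-3}$. Together with \eqref{eq:bad} this yields
\[
\PP(G(t_*)>1/16)\le e^{-c_1N}+CL^{d+5}e^{-cN}\le1/16 ,
\]
and hence $m(t_*)\le1/8$.
\end{proof}

From now on $t_*=T$, and all the estimates of this section hold on $[0,T]$.

\section{Large $N$ limit of the correlation functions}\label{sec:corr}

The bounds \eqref{eq:ab} deteriorate as $\theta_t$ grows. To obtain sharper information we restart the equations for the correlation functions at a time $s\ll t$. The errors made before time $s$ then affect, to leading order, only an overall amplitude.

\begin{proposition}\label{prop:scal}
For $t\le T/2$ and $x\in\T$,
\[
\Big\|S(t,0)\cdot S(t,x)-\frac{p_{2t}(x)}{p_{2t}(0)}\Big\|_2+\bar t\,\|V(t,0)-\rho(t)\|_2\le CN^{-\alpha}.
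\]
\end{proposition}
\begin{proof}
By \eqref{eq:fluct} it is enough to estimate the means $\mathcal C$ and $\eta$. Put $\eps=N^{-\alpha}$ and $M=N^{2/(d+1)}$, so that $\eps^2=M^{-1/2}=M^{d/2}/N$. If $t\le4M$, then $\theta_{2t+1}\le C\eps^2$, and the claim follows from \eqref{eq:gram}, \eqref{eq:ab} and Lemma \ref{lem:diff}.

Let $t\ge4M$, $s=t/M$ and $t'\in[t/4,2t]$. By \eqref{eq:flow} and \eqref{eq:fluct},
\[
\partial_r\mathcal C=2\Delta\mathcal C+2\eta\,\mathcal C+O\big((N\bar r)^{-1}\big)
\]
uniformly in space. Duhamel's formula gives
\[
\mathcal C(t')=\frac{b(t')^2}{b(s)^2}P_{2(t'-s)}\mathcal C(s)+O(M^{d/2}/N).
\]
By Proposition \ref{prop:ab}, $\|\mathcal C(s)\|_{(2s)}\le Cb(s)^2$. Hence \eqref{eq:shape} yields
\[
\mathcal C(t',x)=\mu\,b(t')^2p_{2t'}(x)+O(\eps^2),\qquad\mu=b(s)^{-2}\sum_z\mathcal C(s,z).
\]
At $x=0$ this reads $\mu e^{2\beta(t')}=1+O(\eps^2)$. Therefore $\mathcal C(t,x)=p_{2t}(x)/p_{2t}(0)+O(\eps^2)$. Since $\mu$ does not depend on $t'$, we also get $\beta(t')-\beta(t)=O(\eps^2)$, and Lemma \ref{lem:diff} gives the bound on $\eta$.
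\end{proof}

The same argument reduces Theorem \ref{th:3} to Theorem \ref{th:2}.

\begin{proposition}\label{prop:auto}
For $t_0\le t\le T$ with $t_0$ large,
\[
\frac{R(t,0)}{f_t(0)}=1-\frac12\Ec|S(t,0)-U(t,0)|^2+O\big(\theta_t(\log t)^{-\alpha}\big).
\]
\end{proposition}
\begin{proof}
We have $\partial_rR=\Delta R+\eta R+\mathcal R$. By \eqref{eq:ibp}, the remainder is
\begin{align*}
\mathcal R(r,x)&=\Ec\big[(V(r,x)-\eta(r))\,S(r,x)\cdot\xi_0\big]\\
&=\Ec\big[(V(r,x)-\eta(r))\big(j(r;x,0)-b(r)p_r(x)\big)\big]+\frac{\Ec[S(r,x)\cdot D_0V(r,x)]}{N-1}.
\end{align*}
By \eqref{eq:fluct}, \eqref{eq:K}, \eqref{eq:trace} and \eqref{eq:DV},
\[
|\mathcal R(r,x)|\le C(\theta_r/N)^{1/2}\,\bar r^{\,-1-d/4}.
\]
Let $M=2(\log t)^{1/(d+1)}$ and $s=t/M$. Then
\[
R(t)-b(t)p_t=\frac{b(t)}{b(s)}P_{t-s}\big(R(s)-b(s)p_s\big)+O\big((\theta_t/N)^{1/2}M^{d/2}t^{-d/4}\big).
\]
By \eqref{eq:trace} and \eqref{eq:shape}, the first term on the right is a multiple of $p_t$, up to an error $O(\theta_tM^{-1/2}t^{-d/4})$. With our choice of $M$ there is thus a number $\mu$ such that
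\[
\|R(t)-\mu f_t\|_{\ell^\infty}\le C\theta_t(\log t)^{-\alpha}t^{-d/4}.
\]
We evaluate $\mu$ in two ways. First take $x=0$, where $f_t(0)\asymp t^{-d/4}$. Then sum against $f_t$, for which $\|f_t\|_{\ell^1}\asymp t^{d/4}$ and $\sum_yf_t(y)R(t,y)=1-\frac12\Ec|S-U|^2$. Comparing the two values proves the claim.
\end{proof}

\section{Nontriviality of the autocorrelation exponent}\label{sec:non}

This section proves the lower bound on $\E|S-U|^2$. We need the covariance of $V$ with the quadratic observables
\[
g_s(x)=|U(s,x)|^2-1
\]
to leading order. It is computed by perturbing the data in the direction of the vector $U(s,0)$.

\subsection{Perturbations in a fixed direction}

The next lemma is deterministic. It shows that $J$ acts on a vector $n$ almost as the scalar $K$, provided that $n$ has been nearly orthogonal to the spins. Let $\psi(t)=K(t,0)\one$ and
\[
W(x)=2V(x)\psi(x)+\sum_{y\sim x}\frac{(\psi(x)-\psi(y))^2}{\psi(y)}.
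\]

\begin{lemma}\label{lem:doob}
For $n\in\R^N$, let $Q(t,x)=\sum_y\big(K(t,0;x,y)|n|^2-n\cdot J(t;x,y)n\big)$. Then
\[
Q(t)\le2K(t,0)(n\cdot\xi)^2+2\int_0^tK(t,r)\big[(n\cdot S(r))^2W(r)\big]\dif r .
\]
\end{lemma}
\begin{proof}
Take $h\equiv n$, so that $Q=\psi|n|^2-n\cdot w$ and $\LL Q=-v\,(n\cdot S)$. Put $\hat w=w/\psi$ and $X=\psi|n|^2-|w|^2/\psi$. Using $\LL\psi=0$ and \eqref{eq:lin}, one computes
\[
\LL X=\mathcal D,\qquad\mathcal D(x)=\sum_{y\sim x}\psi(y)|\hat w(y)-\hat w(x)|^2 .
\]
Since $w\cdot S=0$, we may rewrite $v$ as
\[
v(x)=\sum_{y\sim x}\big(\psi(y)S(x)-\psi(x)S(y)\big)\cdot\big(\hat w(x)-\hat w(y)\big).
\]
Moreover
\[
|\psi(y)S(x)-\psi(x)S(y)|^2=(\psi(x)-\psi(y))^2+\psi(x)\psi(y)|S(x)-S(y)|^2 .
\]
By Cauchy--Schwarz, $v^2\le\mathcal DW$. Young's inequality then gives
\[
\LL(Q-X/4)\le(n\cdot S)^2W .
\]
At time zero, $Q=X=(n\cdot\xi)^2$. At all times $2Q-X=|w-\psi n|^2/\psi\ge0$, so $Q-X/4\ge Q/2$. The claim follows by comparison.
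\end{proof}

For the rest of this subsection and the next, fix $s\in[1,T]$ and take
\[
n=U(s,0),\qquad h(y)=f_s(y)n .
\]

\begin{lemma}\label{lem:zeta}
For $1\le r\le s$, the field $\zeta(r)=w(r)-(K(r,0)f_s)\,n$ satisfies
\[
\Ec\|\zeta(r)\|_{\ell^2}^2\le Ca(r)^2\big(\theta_r+(r/s)^{d/2}\big).
\]
\end{lemma}
\begin{proof}
By Lemma \ref{lem:dom}, the entries of $J$ and $K$ obey $|Jn-Kn|^2\le2K(K|n|^2-n\cdot Jn)$. Cauchy--Schwarz gives
\[
|\zeta(r)|^2\le2\,(K(r,0)f_s^2)\,Q(r).
\]
By \eqref{eq:K}, $\sum_x\|(K(r,0)f_s^2)(x)\|_2\le Ca(r)$. It therefore suffices to prove that
\begin{equation}\label{eq:Q}
\|Q(r,x)\|_2\le Ca(r)\big(\theta_r+(r/s)^{d/2}\big).
\end{equation}
Let $u\le r$. We have $\|\psi(u,z)\|_p\le Ca(u)$. Jensen's inequality in the Feynman--Kac formula and Lemma \ref{lem:K} give $\|1/\psi(u,z)\|_p\le C/a(u)$. Duhamel's formula on $[u/2,u]$, together with $V\le C/\bar u$ and \eqref{eq:heat2}, gives $\|\,|\nabla\psi|(u,z)\|_p\le Ca(u)\bar u^{-1/2}$. Hence
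\[
\|W(u,z)\|_8\le Ca(u)/\bar u .
\]
Next, $|\Ec[n\cdot S(u,z)]|\le\|f_s\|_{\ell^\infty}\|R(u)\|_{\ell^1}\le Ca(u)/a(s)$. By \eqref{eq:fluct},
\[
\|(n\cdot S(u,z))^2\|_8\le C\big(N^{-1}+(\bar u/s)^{d/2}\big).
\]
Inserting these bounds and \eqref{eq:K} in Lemma \ref{lem:doob} proves \eqref{eq:Q}.
\end{proof}

\subsection{The linearized constraint}\label{sec:bubble}

Define
\[
\nu_s(r,x)=(N-1)\,\Ec[V(r,x)g_s(0)],\qquad\sigma_s(\tau)=a(\tau)a(s)p_{\tau+s},\qquad\Pi(\tau,r)=a(\tau)^2p_{\tau-r}\,p_{\tau+r}.
\]
The product in the bubble kernel $\Pi$ is pointwise. Note that $\|\Pi(\tau,r)\|_{\ell^1}=1$, $0\le\sigma_s\le1$ and $\|\sigma_s(\tau)\|_{\ell^2}\le a(\tau)$.

The function $g_s(0)=\sum_{y\ne y'}f_s(y)f_s(y')\,\xi_y\cdot\xi_{y'}$ is an eigenfunction of the Laplacian on the product of spheres, with eigenvalue $-2(N-1)$. Its gradient is the tangential part of $2h$. Integration by parts therefore gives
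\[
\nu_s(r,x)=\Ec\, v(r,x).
\]
By Lemma \ref{lem:good}(i), Lemma \ref{lem:dom} and \eqref{eq:K}, $\|v(r,x)\|_2\le C\bar r^{-1}a(r)(\GG_r*P_{r/2}f_s)(x)$. Consequently
\begin{equation}\label{eq:nu}
\|\nu_s(r)\|_{\ell^2}\le\big(\Ec\|v(r)\|_{\ell^2}^2\big)^{1/2}\le C\min\{a(r),a(s)\}/\bar r .
\end{equation}

\begin{lemma}\label{lem:volt}
Let $M\ge2$, $0<\delta<1$ and $1/\delta\le s\le T/M$. For $\tau\le Ms$, define $\mathcal E_s(\tau)$ by
\begin{equation}\label{eq:volt}
\int_0^\tau\Pi(\tau,r)*\nu_s(r)\dif r=-\sigma_s(\tau)^2+\mathcal E_s(\tau).
\end{equation}
Then
\[
\|\mathcal E_s(\tau)\|_{\ell^2}\le CM^{d/4}a(s)\big(\delta^{d/4}+\sqrt{c_0}\log(M/\delta)\big).
\]
\end{lemma}
\begin{proof}
Put $r_0=\delta s$. By \eqref{eq:nu}, the times $r\le r_0$ contribute at most $Ca(r_0)\le C\delta^{d/4}a(s)$ to the left side of \eqref{eq:volt}. This settles the case $\tau\le r_0$.

For $\tau\ge r_0$, we solve \eqref{eq:lin} from time $r_0$ and use $S\cdot w=0$ at $(\tau,x)$:
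\begin{align*}
0={}&(K(\tau,0)f_s)(x)\;n\cdot S(\tau,x)+S(\tau,x)\cdot(K(\tau,r_0)\zeta(r_0))(x)\\
&+\int_{r_0}^\tau\sum_zK(\tau,r;x,z)\,S(\tau,x)\cdot S(r,z)\,v(r,z)\dif r .
\end{align*}
Take expectations and measure errors in $\ell^2$. By \eqref{eq:K}, \eqref{eq:ab} and \eqref{eq:gram}, the first term gives $\sigma_s(\tau)^2$, with error at most $C\sqrt{\theta_T}\,a(\tau)$. By \eqref{eq:K} and Lemma \ref{lem:zeta}, the second term is at most $Ca(\tau)(\sqrt{\theta_T}+\delta^{d/4})$. For the third term, \eqref{eq:K}, \eqref{eq:ab} and \eqref{eq:gram} give
\[
\big\|K(\tau,r;x,z)\,S(\tau,x)\cdot S(r,z)-\Pi(\tau,r)(x-z)\big\|_2\le C\sqrt{\theta_T}\,\frac{a(\tau)}{a(r)}\,p_{\tau-r}(x-z).
\]
By \eqref{eq:nu}, it therefore gives $\int_{r_0}^\tau\Pi(\tau,r)*\nu_s(r)\dif r$, with error at most $C\sqrt{\theta_T}\,a(\tau)\log(M/\delta)$. It remains to use $a(\tau)\le CM^{d/4}a(s)$ and $\theta_T\le3c_0$.
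\end{proof}

We write $\hat\phi(k)=\sum_x\phi(x)e^{-ik\cdot x}$, and $\dif k$ for the uniform probability measure on the dual torus. The symbol of $-\Delta$ is $\omega(k)=2\sum_i(1-\cos k_i)$. The following monotonicity determines the sign of the solution to \eqref{eq:volt}.

\begin{lemma}\label{lem:bubble}
For $0\le r\le\tau$ we have $\hat\Pi(\tau,r;k)>0$, $\hat\Pi(\tau,\tau;k)=1$, and
\[
0\le\partial_r\hat\Pi(\tau,r;k)\le\omega(k).
\]
\end{lemma}
\begin{proof}
Symmetrizing the convolution under $k'\mapsto k-k'$, we get
\[
\hat\Pi(\tau,r;k)=a(\tau)^2\int e^{-\tau(\omega(k')+\omega(k-k'))}\cosh\big(r(\omega(k')-\omega(k-k'))\big)\dif k'.
\]
This is positive, nondecreasing and convex in $r$. It equals one at $r=\tau$, because $\Pi(\tau,\tau)$ is the unit mass at the origin. The derivative is largest at $r=\tau$, where it equals
\[
a(\tau)^2\int e^{-2\tau\omega(k')}\big(\omega(k-k')-\omega(k')\big)\dif k'.
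\]
Averaging over $\pm k'$ replaces the bracket by $2\sum_i\cos k_i'\,(1-\cos k_i)$, which is at most $\omega(k)$.
\end{proof}

\subsection{The lower bound}

\begin{proposition}\label{prop:low}
If $c_0$ is small and $t_0$ is large, then $\E|S(t,0)-U(t,0)|^2\ge c\,\theta_t$ for $t_0\le t\le T$.
\end{proposition}

\begin{proof}
We will choose a large $M$, then a small $\delta$, and then $c_0$ and $t_0$. Let $\mathcal S$ be the set of powers of $4$ in $[1/\delta,t/M]$. For $s\in\mathcal S$, let
\[
B_s=\{k:\ 1/(16s)<\omega(k)\le1/(4s)\},
\]
and define $\varphi_s$ by $\hat\varphi_s=1_{B_s}$. These shells are disjoint. Their measure is $|B_s|\asymp s^{-d/2}$, since $s\le L^2/M$.

\step{1}{A cubic test vector}
Let $\Psi=\sum_{s\in\mathcal S}\varphi_s*g_s$. The explicit form of $g_s$ gives
\[
0\le\E[g_s(0)g_s(x)]\le\frac2N\sigma_s(s,x)^2 ,
\]
so the spectral density of $g_s$ is at most $2a(s)^2/N$. Different shells are orthogonal. Hence
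\[
\E\Psi(0)^2\le C|\mathcal S|/N\le C\theta_t .
\]
Also $\E\Psi=0$ and $\E|D\Psi(0)|^2=2(N-1)\E\Psi(0)^2$. Let $Z$ be the vector of Lemma \ref{lem:div} for the functions $\kappa_y=f_t(y)\Psi(y)$. That lemma gives $\E|Z|^2\le3\E\Psi(0)^2\le C\theta_t$ and $\E[U(t,0)\cdot Z]=0$. Applied to $\chi S(t,0)$, it gives
\begin{equation}\label{eq:pair}
\E[(S(t,0)-U(t,0))\cdot Z]=\sum_yf_t(y)\,\Ec[\Psi(y)\,j(t;0,y)].
\end{equation}

\step{2}{Decomposition into scales}
By \eqref{eq:trace} and \eqref{eq:K}, we may replace $j(t;0,y)$ in \eqref{eq:pair} by $b(t)p_t(y)(1+\mathbb E\Phi_\gamma)$, at a total cost $O(\theta_t^{3/2})$. The conditioned walk is at $z$ at time $r$ with probability $p_r(z-y)p_{t-r}(z)/p_t(y)$. Put $x=z-y$ and sum over $y$, using translation invariance. The right side of \eqref{eq:pair} becomes
\[
\frac{b(t)}{a(t)}\int_0^t\sum_x\Pi(t,t-r)(x)\,\Ec[\Psi(0)V(r,x)]\dif r+O(\theta_t^{3/2}).
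\]
With $\pi_k(r)=\hat\Pi(t,t-r;k)$, Parseval's identity turns this into
\begin{equation}\label{eq:sum}
\frac{b(t)}{a(t)(N-1)}\sum_{s\in\mathcal S}I_s+O(\theta_t^{3/2}),\qquad I_s=\int_0^t\!\int_{B_s}\pi_k(r)\,\hat\nu_s(r,k)\dif k\dif r .
\end{equation}

\step{3}{The sign of each scale}
We show that $I_s\le-c$ for every $s\in\mathcal S$. The kernel $\Pi(t,t-r)$ has total mass one and is bounded by $C\bar r^{-d/2}$, so its $\ell^2$ norm is at most $C\bar r^{-d/4}$. By \eqref{eq:nu}, the times $r\ge Ms$ contribute at most $CM^{-d/4}$ to $I_s$.

For $\tau\le Ms$ and $k\in B_s$, put $H(\tau)=-\int_0^\tau\hat\nu_s(r,k)\dif r$. We take the Fourier transform of \eqref{eq:volt} and integrate by parts in $r$:
\[
H(\tau)=\widehat{\sigma_s(\tau)^2}-\hat{\mathcal E}_s(\tau)+\int_0^\tau\partial_r\hat\Pi(\tau,r;k)\,H(r)\dif r .
\]
Write $H=H_0+H_1$, where $H_0$ and $H_1$ solve this equation with the first and the second source term respectively. By Lemma \ref{lem:bubble}, the kernel is nonnegative and at most $1/s$. Hence
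\[
H_0(\tau)\ge\widehat{\sigma_s(\tau)^2}=\frac{a(\tau)^2a(s)^2}{a(\tau+s)^2}\,\hat\Pi(\tau+s,0;k)\ge0 ,
\]
and by Gronwall's inequality
\[
\|H_1(\tau)\|_{L^2(B_s)}\le e^M\sup_{r\le Ms}\|\mathcal E_s(r)\|_{\ell^2}.
\]
For $\tau\in[s,2s]$, Lemma \ref{lem:bubble} gives $\hat\Pi(\tau+s,0;k)\ge1-3s\,\omega(k)\ge1/4$. Thus $H_0(\tau)\ge cs^{d/2}$ on this interval.

A second integration by parts gives
\[
\int_0^{Ms}\pi_k(r)\hat\nu_s(r,k)\dif r=-\pi_k(Ms)H(Ms)+\int_0^{Ms}\pi_k'(r)H(r)\dif r .
\]
Here $0<\pi_k\le1$ and $-1/s\le\pi_k'\le0$. The contribution of $H_0$ is therefore at most $-cs^{d/2}(\pi_k(s)-\pi_k(2s))$. We have $\Pi(t,t-r)=p_r\,p_{2t-r}/p_{2t}(0)$, so \eqref{eq:heat2} and \eqref{eq:heat3} give
\[
\pi_k(r)=e^{-r\omega(k)}+O\big(\sqrt{r/t}\big),\qquad1\le r\le t .
\]
Since $s/t\le1/M$, it follows that $\pi_k(s)-\pi_k(2s)\ge1/50$ on $B_s$ when $M$ is large.

We now integrate over $B_s$, and use Lemma \ref{lem:volt} together with $|B_s|^{1/2}a(s)\le C$. The result is
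\[
I_s\le-c_2+CM^{-d/4}+CM^{1+d/4}e^M\big(\delta^{d/4}+\sqrt{c_0}\log(M/\delta)\big),
\]
where $c_2>0$ depends only on $d$. Choosing $M$, $\delta$ and $c_0$ in this order gives $I_s\le-c_2/2$.

\step{4}{Conclusion}
For $t\ge t_0(M,\delta)$ we have $|\mathcal S|\ge\frac12\log_4t$. By \eqref{eq:pair}, \eqref{eq:sum} and Cauchy--Schwarz,
\[
c\,\theta_t-C\theta_t^{3/2}\le C\sqrt{\theta_t}\,\big(\E|S(t,0)-U(t,0)|^2\big)^{1/2}.
\]
Since $\theta_t\le3c_0$, the proposition follows after decreasing $c_0$ once more.
\end{proof}

\section{Infinite volume and proof of the main results}\label{sec:inf}

\begin{proof}[Proof of Theorems \ref{th:1}--\ref{th:3}]
Let $S,S'$ be two solutions on $\Z^d$, with energy densities $V,V'\le4d$. We have
\[
(S-S')\cdot(VS-V'S')=\tfrac12(V+V')|S-S'|^2 ,
\]
and hence $\partial_t|S-S'|\le(\Delta+4d)|S-S'|$. If the data agree within distance $\ell$ of $x$, then
\begin{equation}\label{eq:speed}
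|S(t,x)-S'(t,x)|\le2e^{4dt}\sum_{|y|>\ell}p_t(y)\le Ce^{Ct-\ell}.
\end{equation}
Let $t\le e^{c_0N/2}\le\sqrt L$. We compare the solution on $\Z^d$ with the periodic solution that has the same data in a box of side $L$ around the origin. By \eqref{eq:speed}, at all sites with $|x|_\infty\le L/4$ they differ by at most $e^{-L/20}$. The same holds for the two versions of $p_t$, $a$, $\rho$ and $U$. By \eqref{eq:bad}, replacing $\Ec$ by $\E$ costs only a negligible error.

Theorem \ref{th:1} for $|x|_\infty\le L/4$ is now Proposition \ref{prop:scal}. If $|x|_\infty>L/4$, then \eqref{eq:speed} shows that $S(t,0)$ and $S(t,x)$ are within $e^{-L/20}$ of two independent uniform unit vectors. The inner product of these has $L^2$ norm $N^{-1/2}$, while $p_{2t}(x)/p_{2t}(0)$ is negligible. The limits stated in the theorem follow from the local central limit theorem and from $t\rho(t)\to d/4$ on $\Z^d$.

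Theorem \ref{th:2} follows from \eqref{eq:ab} and Proposition \ref{prop:low}. Finally, Proposition \ref{prop:auto} and Theorem \ref{th:2} give, after increasing $t_0$,
\[
1-C\theta_t\le A(t)/A_\infty(t)\le1-c\,\theta_t .
\]
Since $\theta_t\le3c_0$ is small, this is Theorem \ref{th:3}.
\end{proof}

\appendix

\section{Heat kernel bounds}\label{app:heat}

The following standard bounds hold on $\T$ for $0\le t\le4L^2$, with constants depending only on $d$. They follow from the Fourier representation of $p_t$, and from periodizing the kernel on $\Z^d$:
\begin{gather}
\|p_t\|_{\ell^\infty}=p_t(0)\asymp\bar t^{\,-d/2},\qquad\rho(0)=2d,\qquad0\le\rho(t)\le C\bar t^{\,-1},\qquad|\rho'(t)|\le C\bar t^{\,-2},\label{eq:heat1}\\
\|p_t\|_{(t)}\le C,\qquad\|\nabla p_t\|_{(t)}\le C\bar t^{\,-1/2},\label{eq:heat2}\\
\|\nabla p_t\|_{\ell^\infty}\le C\bar t^{\,-(d+1)/2},\qquad\|\partial_tp_t\|_{\ell^\infty}\le C\bar t^{\,-d/2-1}.\label{eq:heat3}
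\end{gather}
In particular $a(t)\asymp\bar t^{\,d/4}$ for $t\le2L^2$. For $1\le s\le t/2$, \eqref{eq:heat3} gives
\[
|p_{t-s}(x-z)-p_t(x)|\le Ct^{-d/2}\big(|z|/\sqrt t+s/t\big).
\]
Therefore, for every function $\phi$,
\begin{equation}\label{eq:shape}
\Big\|P_{t-s}\phi-\Big(\sum_z\phi(z)\Big)p_t\Big\|_{\ell^\infty}\le Ct^{-d/2}\sqrt{s/t}\;\|\phi\|_{(s)} .
\end{equation}

\section{Inequalities on a product of spheres}\label{app:sph}

All functions below are Lipschitz on $(\mathbb S^{N-1})^\T$, and all norms refer to $\PP$. The coordinates on the sphere are eigenfunctions with eigenvalue $-(N-1)$, so
\begin{equation}\label{eq:ibp}
\E[F\xi_y]=\frac1{N-1}\E[D_yF].
\end{equation}
The measure $\PP$ satisfies the logarithmic Sobolev inequality $\operatorname{Ent}(F^2)\le\frac2{N-1}\E|DF|^2$; see \cite[Chapter 5]{BGL}. We use three standard consequences: for $u\ge0$ and $p\ge2$,
\begin{gather}
\PP(F\ge\E F+u)\le\exp\Big(-\frac{(N-1)u^2}{2\|DF\|_{L^\infty}^2}\Big),\label{eq:conc}\\
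\|F-\E F\|_{L^p}\le C_pN^{-1/2}\|DF\|_{L^p},\label{eq:poin}\\
\E e^{F-\E F}\le\E e^{C|DF|^2/N}.\label{eq:BG}
\end{gather}
These are Herbst's bound \cite{BGL}, the moment inequality of Aida and Stroock \cite{AS}, and the inequality of Bobkov and G\"otze \cite[Theorem 2.1]{BG}. We also use
\begin{equation}\label{eq:cov}
|\operatorname{Cov}(F,F')|\le\frac1{N-1}\sum_y\|D_yF\|_{L^2}\|D_yF'\|_{L^2}.
\end{equation}
To see this, reveal the spins one at a time, and bound each martingale increment by the Poincar\'e inequality on one sphere.

\begin{lemma}\label{lem:div}
For smooth scalar functions $(\kappa_y)_{y\in\T}$, let
\[
Z=\sum_y\Big(\kappa_y\xi_y-\frac{D_y\kappa_y}{N-1}\Big).
\]
Then for every $\R^N$ valued function $F$,
\[
\E[F\cdot Z]=\frac1{N-1}\sum_y\E[\kappa_y\tr D_yF],\qquad\E|Z|^2\le\sum_y\E\Big[\kappa_y^2+\frac{|D\kappa_y|^2}{N-1}\Big].
\]
\end{lemma}
\begin{proof}
The identity is \eqref{eq:ibp} applied to $\kappa_yF^i$. For the inequality, write $Z^i=-(N-1)^{-1}\operatorname{div}X^i$, where $X^i=\sum_y\kappa_yD_y\xi_y^i$. The integrated Bochner formula and $\operatorname{Ric}=N-2$ give
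\[
\E(\operatorname{div}X^i)^2\le(N-2)\E|X^i|^2+\E|DX^i|^2 .
\]
The Hessian of $\xi_y^i$ is $-\xi_y^i$ times the identity on $\xi_y^\perp$, and $\sum_i\xi_y^iD_y\xi_y^i=0$. Hence
\[
\sum_i|X^i|^2=(N-1)\sum_y\kappa_y^2,\qquad\sum_i|DX^i|^2=(N-1)\sum_y\big(\kappa_y^2+|D\kappa_y|^2\big).
\]
Summing over $i$ proves the claim.
\end{proof}

\begin{thebibliography}{SSZZ22}

\bibitem[AS94]{AS} S.~Aida and D.~Stroock. Moment estimates derived from Poincar\'e and logarithmic Sobolev inequalities. \emph{Math. Res. Lett.} 1 (1994), 75--86.

\bibitem[BGL14]{BGL} D.~Bakry, I.~Gentil and M.~Ledoux. \emph{Analysis and Geometry of Markov Diffusion Operators}. Springer, 2014.

\bibitem[BG99]{BG} S.~G.~Bobkov and F.~G\"otze. Exponential integrability and transportation cost related to logarithmic Sobolev inequalities. \emph{J. Funct. Anal.} 163 (1999), 1--28.

\bibitem[Bra94]{Bray} A.~J.~Bray. Theory of phase-ordering kinetics. \emph{Adv. Phys.} 43 (1994), 357--459.

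\bibitem[BH92]{BH} A.~J.~Bray and K.~Humayun. Scaling and multiscaling in the ordering kinetics of a conserved order parameter. \emph{Phys. Rev. Lett.} 68 (1992), 1559.

\bibitem[BRC98]{BRC} A.~J.~Bray, N.~P.~Rapapa and S.~J.~Cornell. Corrections to scaling in phase-ordering kinetics. \emph{Phys. Rev. E} 57 (1998), 1370.

\bibitem[BR94]{BR} A.~J.~Bray and A.~D.~Rutenberg. Growth laws for phase ordering. \emph{Phys. Rev. E} 49 (1994), R27.

\bibitem[CD25]{CD} B.~Castillo and A.~Dunlap. McKean--Vlasov limits of scaling-critical reaction-diffusion equations with random initial data. Preprint, 2025.

\bibitem[CZ89]{CZ} A.~Coniglio and M.~Zannetti. Multiscaling in growth kinetics. \emph{Europhys. Lett.} 10 (1989), 575.

\bibitem[FH88]{FH} D.~S.~Fisher and D.~A.~Huse. Nonequilibrium dynamics of spin glasses. \emph{Phys. Rev. B} 38 (1988), 373.

\bibitem[GRZ23]{GRZ} S.~Gabriel, T.~Rosati and N.~Zygouras. The Allen--Cahn equation with weakly critical random initial datum. Preprint, 2023.

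\bibitem[HLR23]{HLR} M.~Hairer, K.~L\^e and T.~Rosati. The Allen--Cahn equation with generic initial datum. \emph{Probab. Theory Related Fields} 186 (2023), 957--998.

\bibitem[KB93]{KB} J.~G.~Kissner and A.~J.~Bray. Dynamic correlations in phase ordering: the $1/n$-expansion reconsidered. \emph{J. Phys. A} 26 (1993), 1571.

\bibitem[MTG18]{MTG} J.~Markdahl, J.~Thunberg and J.~Gon\c calves. Almost global consensus on the $n$-sphere. \emph{IEEE Trans. Automat. Control} 63 (2018), 1664--1675.

\bibitem[MZ85]{MZ} G.~F.~Mazenko and M.~Zannetti. Instability, spinodal decomposition, and nucleation in a system with continuous symmetry. \emph{Phys. Rev. B} 32 (1985), 4565.

\bibitem[NB90]{NB} T.~J.~Newman and A.~J.~Bray. Dynamic correlations in domain growth: a $1/n$ expansion. \emph{J. Phys. A} 23 (1990), 4491.

\bibitem[PY26]{PY} C.~Piernot and K.~Ying. Central limit theorem for the Allen--Cahn equation with supercritical random initial conditions. arXiv:2604.08623.

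\bibitem[SSZZ22]{SSZZ} H.~Shen, S.~Smith, R.~Zhu and X.~Zhu. Large $N$ limit of the $O(N)$ linear sigma model via stochastic quantization. \emph{Ann. Probab.} 50 (2022), 131--202.

\bibitem[YRD96]{YRD} C.~Yeung, M.~Rao and R.~C.~Desai. Bounds on the decay of the autocorrelation in phase ordering dynamics. \emph{Phys. Rev. E} 53 (1996), 3073.

\end{thebibliography}

\end{document}
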